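\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Zero Modes in Any Number of Landau Levels\\
and One-Dimensional Free Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles in the lowest $n$ Landau levels, with the two-body
repulsion that enforces a zero of order $m$ whenever two of them meet. For
all $n$ and $m$, we show that the zero-energy states in the plane are exactly
the coherent state representations of one system of one-dimensional ($1D$)
free fermions. The known representation of the Laughlin wave function is the
ground state of the case $n=1$. This establishes the conjectured completeness
of parton states, identifies the densest state in the plane and on the sphere,
and gives the exact edge spectrum. We then prove the correspondence on the
torus at maximal filling and obtain the ground state degeneracy in closed
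form, for Abelian and non-Abelian states alike.
\end{abstract}
\maketitle

The Laughlin wave function \cite{laughlin} is the densest state of the lowest
Landau level on which a short-range repulsion vanishes \cite{tk}. Jain
interpreted it as a product of $m$ filled Landau levels of partons
\cite{jain}, and products with more filled levels include Wen's non-Abelian
states \cite{wen}. Following work on the Calogero-Sutherland model
\cite{azuma}, Panigrahi and Sivakumar \cite{ps} obtained the Laughlin state
as the coherent state representation of $m$ species of $1D$ free fermions.
They left open the filling factors that involve higher Landau levels. Writing
a given product of determinants in this form is not hard. The harder question
is whether free fermions account for {\it all} the zero-energy states (zero
modes) of the interacting problem in $n$ Landau levels. For $m=3$ the zero
modes have been determined for $n=2$ \cite{chen}, $n=3$ \cite{epp} and $n=4$
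\cite{ahari}, and Ahari {\it et al.}\ \cite{ahari} conjectured that parton
states span them for all $n$ and $m$. Uniqueness of the densest state is an
older conjecture, due to Wen. As Cruise and Seidel explain in a recent account
\cite{cruise}, the existing method is rigorous only in genus zero. On the
torus one has relied on field theory, root patterns and numerics. In this
letter, we solve the problem for all $n$ and $m$, in the plane at any angular
momentum and on the sphere and the torus at maximal filling.

Our method is to expand a zero mode in powers of the $\bar z_i$. The leading
coefficient is a holomorphic multilayer wave function, and its Jastrow factor
is that of $m$ species of free fermions. In genus zero this observation, which
adapts an idea of Cavey \cite{cavey}, is enough. On the torus it is not,
because there are more multilayer wave functions than parton states. We show
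that the leading coefficient of a zero mode has an additional permutation
symmetry, which removes exactly the excess.

Consider $N$ particles of unit charge, with $z=(x+iy)/(\sqrt2\,l_B)$. A state
of the lowest $n$ Landau levels is
\begin{equation}
\Psi=P(z_1,w_1;\dots;z_N,w_N)\,e^{-\frac12\sum_i|z_i|^2},
\qquad w_i=\bar z_i,
\end{equation}
where $P$ is entire in the $z_i$ and has degree less than $n$ in each $w_i$.
At fixed angular momentum $P$ is a polynomial. We take the levels to be
degenerate, and the interaction to be
\begin{equation}
\langle\Psi|V|\Psi\rangle=\sum_{i<j}\sum_{|\gamma|<m}
\int\delta^2({\bf r}_i-{\bf r}_j)\,|\nabla_{ij}^{\gamma}\Psi|^2 ,
\label{V}
\end{equation}
where the derivatives act on the relative coordinate. The particles are bosons
for even $m$ and fermions for odd $m$. For $m=2$ this is the contact
interaction, and for $m=3$ the Trugman-Kivelson interaction \cite{tk}. The
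values of $P$ at $w=\bar z$ determine it, so $z$ and $w$ may be treated as
independent variables. Then $\Psi$ is a zero mode if and only if $P$ vanishes
to order at least $m$ at $(z_i,w_i)=(z_j,w_j)$ for every pair. We call such a
$P$ {\it clustered}.

To define the $1D$ system, write
\begin{equation}
n-1=m(p-1)+s,\quad 0\le s<m,\qquad
\frac1\nu=\frac{s}{p+1}+\frac{m-s}{p}.
\end{equation}
There are $m$ species $c=0,\dots,m-1$, each consisting of $N$ fermions. Put
\begin{equation}
k_c(a)=\left\lfloor\frac{a+c}{m}\right\rfloor,\qquad p_c=k_c(n-1)+1 .
\end{equation}
Thus $p_c=p+1$ for $s$ of the species and $p_c=p$ for the others. A fermion of
species $c$ has a coordinate $q$, an internal label $k=0,\dots,p_c-1$, and the
Hamiltonian
\begin{equation}
h=\tfrac12(-\partial_q^2+q^2-1)-k .
\end{equation}
The eigenstates $|l,k\rangle$, $l\ge0$, have energy $l-k$. We give species $c$
the charge $\epsilon=\nu/p_c$, so that the charges add up to one, and use the
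coherent states of the $k$th Landau level \cite{poly},
\begin{equation}
\langle z|q,k\rangle\propto e^{-\epsilon|z|^2/2}\,
(\epsilon\bar z-\partial_z)^k
\exp\left(-\tfrac12q^2+\sqrt{2\epsilon}\,qz-\tfrac12\epsilon z^2\right).
\label{coh}
\end{equation}
Let ${\cal C}$ be the linear map that applies (\ref{coh}) to all $mN$ fermions
and then imposes the parton constraint $z_i^{(c)}=z_i$. For $n=1$ it is the
map of \cite{ps}. Finally, put
\begin{equation}
K_{ab}=\max(m-|a-b|,0),\qquad (t)_j=\prod_{i=1}^j(1-t^i).
\end{equation}
We prove the following three statements for all $n,m\ge1$.

(A) {\it In the plane, for every $N$ and $L$, ${\cal C}$ maps the $1D$ states
of energy $L$ onto the zero modes of angular momentum $L$. The dimension of
this space of zero modes is the coefficient of $t^L$ in}
\begin{equation}
\sum_{N_0+\dots+N_{n-1}=N}\frac{t^{E}}{\prod_a(t)_{N_a}},\qquad
E=\frac12\sum_{a,b}K_{ab}N_aN_b-\frac{mN}{2}-\sum_a aN_a .
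\label{count}
\end{equation}

(B) {\it On the sphere with $N_\phi$ flux quanta, a zero mode requires
$N_\phi\ge N/\nu-(n+m-1)$. At equality there is exactly one zero mode, the
parton state, if every $p_c$ divides $N$, and none otherwise.}

(C) {\it Let every $p_c$ divide $N$, so that $N=pu$ if $s=0$ and $N=p(p+1)u$
if $s>0$, and let $u\ge3$. On a torus of any shape, with any boundary phases,
a zero mode requires $N_\phi\ge N/\nu$. At equality the zero modes are spanned
by the images of free fermions filling twisted rings, and their number is}
\begin{equation}
{\cal D}=\frac1\nu\binom{p+s}{p}\binom{p+m-s-1}{p-1}.
\label{deg}
\end{equation}
The rings, which replace the harmonic well on the torus, are described before
(\ref{prod}).

We begin with the image of ${\cal C}$. When $a$ increases by one, exactly one
of the $k_c(a)$ increases, namely that with $c\equiv-a-1$ modulo $m$. Hence
\begin{equation}
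\sum_ck_c(a)=a,\qquad \#\{c:\ k_c(a)=k_c(b)\}=K_{ab}.
\label{id}
\end{equation}
Apart from the Gaussian, (\ref{coh}) sends $|l,k\rangle$ to a multiple of
$(\epsilon w-\partial_z)^kz^l$. This function has angular momentum $l-k$, and
its highest term in $w$ is $\epsilon^kw^kz^l$. Therefore ${\cal C}$ turns
energy into angular momentum, and its image is spanned by the products
$\prod_cD_c$, where $D_c$ is any antisymmetric polynomial of degree less than
$p_c$ in each $w_i$. Each factor vanishes when two particles meet, and
$\sum_c(p_c-1)=n-1$ by (\ref{id}). So all these products are zero modes.

The converse requires a fact about two particles. Let $F$ be clustered in
particles 1 and 2, with degree at most $a$ in both $w_1$ and $w_2$. Expand
$F=\sum_r(z_1-z_2)^rF_r$, with $F_r$ independent of $z_1$. For $r<m$,
clustering gives $F_r=(w_1-w_2)^{m-r}F_r'$, where $F_r'$ has degree at most
$a-m+r$ in both variables. The coefficient of $w_1^a$ in $F_r$ equals that of
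$w_1^{a-m+r}$ in $F'_r$, so it can contain $w_2^b$ only if $b\le a-m+r$. Thus
the coefficient of $w_1^aw_2^b$ in $F$ is divisible by $(z_1-z_2)^{K_{ab}}$.

Now let $P\neq0$ be a zero mode, and let $P[{\bf b}]$ be the coefficient of
$\prod_iw_i^{b_i}$. The {\it pattern} of $P$ is the lexicographically largest
${\bf a}$ with $P[{\bf a}]\ne0$. By exchange symmetry, $a_1\ge\dots\ge a_N$.
The coefficient of $w_1^{a_1}\cdots w_{i-1}^{a_{i-1}}$ in $P$ is clustered and
(anti)symmetric in the remaining particles. It has degree $a_i$ in $w_i$, and
hence in every $w_j$ with $j\ge i$. The two-particle fact then gives:

($*$) {\it If $P[{\bf b}]\ne0$ and $b_1=a_1,\dots,b_{i-1}=a_{i-1}$, then
$b_j\le a_i$ for all $j\ge i$. If also $b_i=a_i$, then $P[{\bf b}]$ is
divisible by $(z_i-z_j)^{K_{b_ib_j}}$ for all $j>i$.}

We call the set of the $N_a$ particles with $a_i=a$ a {\it layer}. Taking
${\bf b}={\bf a}$ in ($*$) gives
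\begin{equation}
P[{\bf a}]=J\,R,\qquad J=\prod_{i<j}(z_i-z_j)^{K_{a_ia_j}},
\label{JR}
\end{equation}
where $R$ is symmetric within each layer. For each species we also divide the
particles into the $p_c$ {\it blocks} $B_{c,k}=\{i:k_c(a_i)=k\}$. A block $B$
consists of $M_B\ge0$ consecutive indices. By (\ref{id}), particles $i$ and
$j$ share exactly $K_{a_ia_j}$ blocks. So $J=\prod_B\Delta_B$, where
$\Delta_B$ is the Vandermonde product of $B$. Here and below, sums and
products over $B$ run over all pairs $(c,k)$.

To prove (A), fix any sequence $n>a_1\ge\dots\ge a_N\ge0$ and a symmetric
polynomial $R_B$ in the $z_i$ of each block. Let $D_c$ be the
antisymmetrization of
\begin{equation}
\prod_iw_i^{k_c(a_i)}\prod_k\Delta_{B_{c,k}}R_{B_{c,k}} .
\label{Dc}
\end{equation}
The exponents $k_c(a_i)$ do not increase with $i$, so the leading term of
$D_c$ is a nonzero multiple of (\ref{Dc}). Leading terms multiply. By
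(\ref{id}), $\prod_cD_c$ therefore has pattern ${\bf a}$ and
$R\propto\prod_BR_B$.

The span of the products $\prod_BR_B$ is an algebra that contains the power
sums of every block. The set $\{i:a_i\ge b\}$ is a union of blocks of the
species $c\equiv-b$. Taking differences, the algebra contains the power sums
of every layer, and hence every polynomial $R$ that is symmetric within the
layers. So, given any zero mode, we can cancel its leading term by subtracting
an element of the image of ${\cal C}$. The remainder is a zero mode with a
smaller pattern, and after finitely many steps it vanishes. Thus ${\cal C}$ is
onto. We have also shown that every pair $({\bf a},R)$ occurs. The factor
$J\prod_iw_i^{a_i}$ has angular momentum $E$, and the $R$'s are counted by
$\prod_a(t)_{N_a}^{-1}$. This gives (\ref{count}) and proves (A).

Two consequences follow. First, a product of Slater determinants is never
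identically zero. So the least angular momentum of a zero mode equals the $1D$
ground state energy, and the densest zero mode is unique exactly when the $1D$
ground state is.

Second, (\ref{count}) gives the edge spectrum. Take $s=0$ and the closed shell
$N=pM+p(p-1)/2$. Write $N_a=N_a^0+\delta_a$, where $N^0_{mk}=M+k$ and the
other $N^0_a$ vanish. Since $\sum_bK_{ab}N^0_b=mM+a$ and $\sum_a\delta_a=0$,
the exponent $E$ exceeds its value $E_0$ at $\delta=0$ by
$\frac12\delta\cdot K\delta$. This form is positive definite: it is a sum of
squares of block sums of $\delta$, and these determine $\delta$. Put
$\lambda_k=\sum_bK_{mk,b}\delta_b$. Completing the square in the $\delta_{mk}$
gives
\begin{equation}
E-E_0=\frac{|\lambda|^2}{2m}+W,\qquad
W=\frac12\sum A_{kk'}\Big(\min(r,r')-\frac{rr'}{m}\Big)N_{mk+r}N_{mk'+r'} .
\end{equation}
Here $A$ is the Cartan matrix of $SU(p)$, $0\le k,k'\le p-2$ and
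$1\le r,r'\le m-1$. For fixed $N_{mk+r}$, the vector $\lambda$ runs over
$\sum rN_{mk+r}\rho_k+m\Lambda$, where $\Lambda$ is the root lattice and the
$\rho_k$ are the simple roots. As $M\to\infty$, the series (\ref{count})
divided by $t^{E_0}$ therefore tends, order by order, to
\begin{equation}
\frac1{(t)_\infty^{\,p}}\sum_{N_{mk+r}\ge0}\ \sum_\lambda
\frac{t^{|\lambda|^2/2m+W}}{\prod_{k,r}(t)_{N_{mk+r}}}.
\end{equation}
With $(t)_\infty^{p-1}$ in place of $(t)_\infty^p$, this series is known to
equal the vacuum character of $SU(p)$ at level $m$ \cite{georgiev}. So the
edge spectrum of (\ref{V}) is exactly that of $U(1)\times SU(p)_m$.

On the sphere, in the stereographic coordinate, the lowest $n$ levels consist
of the functions $P\prod_i(1+|z_i|^2)^{1-n-N_\phi/2}$, where $P$ has degree
less than $n$ in each $w_i$ and less than $N_\phi+n$ in each $z_i$. The degree
of $J$ in $z_i$ is $\sum_{B\ni i}M_B-m$. Summing over $i$ and applying the
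Cauchy-Schwarz inequality to each species, we find
\begin{equation}
N(N_\phi+n+m-1)\ \ge\ \sum_BM_B^2\ \ge\ \sum_c\frac{N^2}{p_c}=\frac{N^2}{\nu}.
\end{equation}
Equality forces $R$ to be constant and every block of species $c$ to have
$N/p_c$ particles. The block sizes fix all the $k_c(a_i)$, and hence the
pattern, which we call {\it balanced}. Any two zero modes then have
proportional leading terms, so there is at most one. If every $p_c$ divides
$N$, it is $\prod_cD_c$, with $D_c$ the Slater determinant of the $z^lw^k$,
$l<N/p_c$, $k<p_c$. This proves (B).

With $u$ as in (C), the occupied layers of the balanced pattern are, for
$k=0,\dots,p-1$,
\begin{equation}
N_{mk}=u\quad(s=0);\qquad N_{mk}=(p-k)u,\quad N_{mk+s}=(k+1)u\quad(s>0).
\label{bal}
\end{equation}
These numbers are invariant under $a\to n-1-a$.

We turn to the torus, with $z$ rescaled so that the periods are $1$ and
$\tau$. Now
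$\Psi=P\exp[-\pi N_\phi\sum_i({\rm Im}\,z_i)^2/{\rm Im}\,\tau]$, and we take
$w={\rm Im}\,z/{\rm Im}\,\tau$, which is linear in $z$ and $\bar z$. As
before, $P$ is entire in the $z_i$ and has degree less than $n$ in each $w_i$.
In each particle it obeys
\begin{equation}
P(z+1,w)=\alpha P(z,w),\qquad
P(z+\tau,w+1)=\beta e^{-i\pi N_\phi(2z+\tau)}P(z,w),
\label{bc}
\end{equation}
with $|\alpha|=|\beta|=1$. An entire function of $z$ alone that obeys
(\ref{bc}) with $d$ in place of $N_\phi$ is a theta function of degree $d$
with twists $\alpha,\beta$. Unless it vanishes identically, it has $d$ zeros
per cell, for any nonzero $\alpha,\beta$. Let $\theta$ be the odd Jacobi
function, which has degree one and twists $-1,-1$. A shift of $w$ does not
affect the leading coefficient, so $P[{\bf a}]$ has degree $N_\phi$ in each
$z_i$. The proof of ($*$) was local. Hence (\ref{JR}) holds with
$\theta(z_i-z_j)$ in place of $z_i-z_j$, and $R$ is entire. We prove (C) in
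four steps.

The first step is to show that $N_\phi\ge N/\nu$, and that at equality the
pattern is balanced. This step needs only $u\ge2$. Of (\ref{bc}), it uses only
that $P[{\bf a}]$ has degree $N_\phi$, with arbitrary nonzero twists. Under
$z_i\to z_i+1$, $R$ is multiplied by a constant. Under $z_i\to z_i+\tau$, it
is multiplied by a constant times $e^{-2\pi i(Qz)_i}$, where
\begin{equation}
(Qz)_i=N_\phi z_i-\sum_jK_{a_ia_j}(z_i-z_j).
\end{equation}
If $x$ is an integer vector and $R(z)\neq0$, then $\zeta\mapsto R(z+\zeta x)$
has $x\cdot Qx$ zeros per cell. So the real symmetric matrix $Q$ is positive
semidefinite.

We test $Q$ on the vector $x_j=\omega^j$, where $\omega=e^{2\pi i/u}\ne1$. For
a block of species $c$, put $d_B=M_B-N/p_c$ and $S_B=\sum_{j\in B}\omega^j$.
The $d_B$ of each species add up to zero, so
\begin{equation}
0\le x^\dagger Qx=NN_\phi-\sum_B(M_B^2-|S_B|^2)
=N\Big(N_\phi-\frac N\nu\Big)-\sum_B(d_B^2-|S_B|^2).
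\end{equation}
Since $u$ divides $N/p_c$, $S_B$ is, up to sign, a sum of $|d_B|$ consecutive
powers of $\omega$. Hence $|S_B|\le|d_B|$, with strict inequality if
$|d_B|\ge2$. This proves $N_\phi\ge N/\nu$.

From now on let $N_\phi=N/\nu$. Then all $|d_B|\le1$ and $x^\dagger Qx=0$.
Hence $Qx=0$, which reads
\begin{equation}
\sum_{B\ni j}(d_B\omega^j-S_B)=0\qquad\mbox{for every }j.
\label{null}
\end{equation}
Call $B$ defective if $d_B\neq0$. Only defective blocks contribute to
(\ref{null}). Suppose there are some, and let $j$ be the least index at which
one of them starts. All blocks starting before $j$ have sizes divisible by
$u$, so $j\equiv1$ modulo $u$. A defective block containing $j$ starts at $j$.
It has $S_B=\omega^j$ if $d_B=1$, and $S_B=-\omega^{j-1}$ if $d_B=-1$. Its
contribution to (\ref{null}) is $0$ or $\omega^{j-1}-\omega^j$ respectively,
so the second case cannot occur.

It follows that every block containing $j$ also contains $j+1$: the defective
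ones start at $j$ and have at least three elements, and the others end at a
multiple of $u$. The left side of (\ref{null}) at $j+1$ is then a positive
multiple of $\omega^{j+1}-\omega^j$, a contradiction. So every nonzero zero
mode has the balanced pattern. In particular, the linear map $P\mapsto R$ is
injective.

The second step is to reduce $R$ to centre-of-mass variables, as for the
Laughlin and multilayer states \cite{hr}. In the balanced pattern, species
with equal $p_c$ have the same blocks. Let $Y_0,\dots,Y_{p-1}$ be the sums of
the $z_i$ over the blocks of a species with $p_c=p$. If $s>0$, let
$X_0,\dots,X_p$ be the corresponding sums for $p_c=p+1$. Put $s'=m-s$. If
$z_i$ enters $X_k$ and $Y_l$, then $(Qz)_i=sX_k+s'Y_l$. The shifts of $z_i$ by
$1$ and by $\tau$ multiply $R$ by
\begin{equation}
\alpha'\qquad\mbox{and}\qquad
\beta'e^{-i\pi s(2X_k+\tau)-i\pi s'(2Y_l+\tau)},
\label{mult}
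\end{equation}
where $(\alpha',\beta')=(-1)^{N_\phi-m}(\alpha,\beta)$. Two particles $i,j$ of
one layer have the same multipliers. Under $z_i\to z_i+\zeta$,
$z_j\to z_j-\zeta$, the function $R$ is therefore doubly periodic in $\zeta$,
and so constant. Thus $R$ depends only on the sums over the layers. For $s=0$
these sums are the $Y_l$. For $s>0$ the $2p$ layer sums are linear coordinates
on the hyperplane $\sum_kX_k=\sum_lY_l$.

The third step is to show that $R$ is symmetric in the $X_k$ and, separately,
in the $Y_l$. The part of $P$ of highest total degree in $w$ is clustered and
(anti)symmetric, and each of its coefficients obeys (\ref{bc}) by itself. By
the first step its pattern is balanced, so it has the same $R$ as $P$. We
replace $P$ by this homogeneous part. Then $P(z,1/w)\prod_iw_i^{n-1}$ has the
same properties, and its pattern is balanced too. Applying ($*$) to it, and
using the reflection symmetry of (\ref{bal}), we find that ($*$) also holds
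for $P$ in mirror form. In that form the particles are read from $N$
downwards, and the bound on the exponents is a lower bound.

Take two consecutive occupied layers $a_-$ and $a_+=a_-+r$. Either $a_-=mk$
and $r=s>0$, or $a_-=mk+s$ and $r=s'$. Let $B_-$ and $B_+$ be the blocks with
sums $X_k,X_{k+1}$ in the first case, and $Y_k,Y_{k+1}$ in the second. We call
the last two particles of layer $a_+$ and the first two of layer $a_-$
{\it active}, and rename them $1,2$ and $3,4$. The other particles are
{\it spectators}. Let $F$ be the coefficient in $P$ of $\prod_jw_j^{a_j}$, the
product being over the spectators.

By ($*$) and its mirror form, every active exponent in $F$ lies between $a_-$
and $a_+$. For the same reason, each coefficient $P[{\bf b}]$ of $F$ is
divisible by $\theta(z_i-z_j)^{K_{b_ib_j}}$ whenever $i$ or $j$ is a
spectator. For a spectator $j$, the function $b\mapsto K_{b,a_j}$ changes
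slope only at $a_j$ and $a_j\pm m$. None of these lies strictly between $a_-$
and $a_+$. Hence
\begin{equation}
K_{b,a_j}=K_{a_-,a_j}+(b-a_-)\sigma_j\qquad(a_-\le b\le a_+),
\end{equation}
where $\sigma_j=\pm1$ for $j\in B_\pm$ and $\sigma_j=0$ otherwise. Define the
products over spectators
\begin{equation}
G(z)=\prod_j\theta(z-z_j)^{K_{a_-,a_j}},\qquad
H(z)=\prod_j\theta(z-z_j)^{\sigma_j},
\end{equation}
and let $J_{\rm sp}$ be the part of $J$ that involves only spectators. The
divisibility just found says that
\begin{equation}
F=J_{\rm sp}\prod_{i=1}^4\big[w_i^{a_-}G(z_i)\big]\,
\hat F(z;v_1,\dots,v_4),\qquad v_i=H(z_i)w_i,
\end{equation}
where $\hat F$ is a polynomial in $v$ whose coefficients are entire in all the
$z$'s. It is homogeneous of degree $2r$, has degree at most $r$ in each $v_i$,
and is (anti)symmetric in the active particles. At generic points
$(z,w)\to(z,v)$ is a change of coordinates. So $\hat F$ is clustered in the
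active particles at such points, and by continuity everywhere.

Now fix the spectators at any positions with $\sum_j\sigma_jz_j=0$. The blocks
$B_\pm$ have equal sizes, so $\sum_j\sigma_j=0$, and $H$ is doubly periodic.
All the coefficients of $\hat F$ are then theta functions of the active
coordinates, with common twists. Their degree is
\begin{equation}
N_\phi-\sum_jK_{a_-,a_j}=2m+2(m-r),
\end{equation}
because the same sum over all $N$ particles equals $N_\phi$. This is the flux
$N/\nu$ for four particles in $r+1$ levels, a case with $u=2$ and balanced
pattern $(r,r,0,0)$.

The function $\sum_i\partial\hat F/\partial v_i$ is also clustered and
(anti)symmetric, and its coefficients are theta functions of the same degree.
But it is homogeneous of degree $2r-1$, so it cannot have the balanced
pattern. By the first step it vanishes. Thus $\hat F$ is invariant under a
common shift of the $v_i$. Since its degree is even,
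\begin{equation}
\hat F(z;1,1,0,0)=\hat F(z;0,0,-1,-1)=\hat F(z;0,0,1,1).
\label{swap}
\end{equation}
The left side is the coefficient of $v_1^rv_2^r$. It equals $\pm J_4R$, where
$J_4$ is the part of $J$ that involves only active particles. The exchange
$(1,2)\leftrightarrow(3,4)$ is an even permutation and leaves $J_4$ unchanged.
By (\ref{swap}), it leaves $R$ unchanged too.

Because $\sum_j\sigma_jz_j=0$, this exchange interchanges the sums over $B_+$
and $B_-$ and preserves the other $X$'s and $Y$'s. The condition
$\sum_j\sigma_jz_j=0$ does not restrict the layer sums: since $u\ge3$, layer
$a_-$ contains a spectator, which can be moved against particle 3. So $R$ is
invariant under every $X_k\leftrightarrow X_{k+1}$ and every
$Y_k\leftrightarrow Y_{k+1}$, as claimed.

The fourth step is to show that free fermions produce every symmetric $R$.
Species $c$ sees the flux $d=N/p_c$. We give it unimodular twists
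$\alpha_c,\beta_c$, subject only to $\prod_c\alpha_c=\alpha$ and
$\prod_c\beta_c=\beta$. A basis of the theta functions of degree $d$ with
twists $e^{2\pi i\kappa},\gamma$ is
\begin{equation}
f^{d,\gamma}_\xi(z)=\sum_{\mu\in{\mathbb Z}}\gamma^{-\mu}
e^{i\pi\tau(\xi+d\mu)^2/d+2\pi i(\xi+d\mu)z},
\qquad \xi\in\kappa+{\mathbb Z}\pmod d .
\end{equation}
Since $f_{\xi+d}=\gamma f_\xi$, the guiding centre $\xi$ lives on a twisted
ring of $d$ sites. The analogue of (\ref{coh}) sends the site $\xi$ with
internal label $k<p_c$ to the orbital of the $k$th Landau level built on
$f_\xi$. The highest term in $w$ of that orbital is proportional to
$w^kf_\xi$. The $N$ fermions fill this ring completely.

The leading coefficient of their Slater determinant $D_c$ is thus proportional
to the product, over the balanced blocks $B$ of species $c$, of the
determinants $\det[f_\xi(z_i)]_{i\in B}$. By the second step with $m=n=1$,
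each of these is $\prod_{i<j}\theta(z_i-z_j)$ times a function
$\vartheta_c(\sum_{i\in B}z_i)$ of degree one, with twists
$(-1)^{d-1}(\alpha_c,\beta_c)$. The zero mode $\prod_cD_c$ therefore has
\begin{equation}
R\propto\prod_{k=0}^pf(X_k)\prod_{l=0}^{p-1}g(Y_l),\qquad
f=\prod_{p_c=p+1}\vartheta_c,\quad g=\prod_{p_c=p}\vartheta_c .
\label{prod}
\end{equation}
A theta function of positive degree with unimodular twists is a product of
such functions of degree one, one for each zero. Hence (\ref{prod}) occurs for
all $f$ and $g$ of degrees $s$ and $s'$ whose unimodular twists multiply to
$\alpha',\beta'$.

If $s=0$, the second and third steps place $R$ in the $p$th symmetric power of
an $m$-dimensional space of theta functions. The products $\prod_lg(Y_l)$ span
that power, by polarization. Its dimension is $\binom{m+p-1}{p}$, which equals
(\ref{deg}).

If $s>0$, symmetry extends (\ref{mult}) to the simultaneous shift of any $X_k$
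and any $Y_l$. Let ${\cal V}$ be the space of entire functions on the
hyperplane with these multipliers, and write $\alpha'=e^{2\pi i\kappa}$. An
element of ${\cal V}$ is a Fourier series in
$e^{2\pi i(\xi\cdot X+\eta\cdot Y)}$, with $\xi\in(\kappa+{\mathbb Z})^{p+1}$
and $\eta\in{\mathbb Z}^p$. Group these labels into classes by
\begin{equation}
(\xi,\eta)\sim(\xi+s\mu+T{\bf 1},\ \eta+s'\mu'-T{\bf 1}),\qquad
\sum_k\mu_k=\sum_l\mu'_l=U,
\label{class}
\end{equation}
where $\mu$, $\mu'$ and $T$ are integral and ${\bf 1}=(1,\dots,1)$. The shift
by $T$ does not change the exponential on the hyperplane. By (\ref{mult}), one
Fourier coefficient determines all the others in its class. So a basis of
${\cal V}$, with one element for each class, is
\begin{equation}
\Theta_{\xi\eta}=\oint_{|\gamma|=1}\frac{d\gamma}{2\pi i\gamma}\,
\prod_kf^{s,\gamma}_{\xi_k}(X_k)\prod_lf^{s',\beta'/\gamma}_{\eta_l}(Y_l),
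\end{equation}
the integral selecting exactly the Fourier modes of that class. By
polarization, the symmetrized integrand is a linear combination of functions
(\ref{prod}). Their span is finite-dimensional, so it contains the symmetrized
$\Theta_{\xi\eta}$. The free fermion states thus give every symmetric element
of ${\cal V}$. Since $P\mapsto R$ is injective, they span the zero modes.

It remains to count them. The relation (\ref{class}) changes
$(\sum\xi_k,\sum\eta_l)$ by
\begin{equation}
U(s,s')+T(p+1,-p).
\label{lat}
\end{equation}
These vectors form a lattice of index $sp+s'(p+1)=p(p+1)/\nu$ in
${\mathbb Z}^2$. A permutation that preserves the class of $(\xi,\eta)$ must
therefore have $U=T=0$, and then it fixes $\Theta_{\xi\eta}$. So no
symmetrized $\Theta_{\xi\eta}$ vanishes, and ${\cal D}$ is the number of
classes up to permutations. Modulo permutations and the shifts with $U=T=0$,
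each label has a unique representative with
\begin{equation}
\xi_0\ge\dots\ge\xi_p\ge\xi_0-s,\qquad
\eta_0\ge\dots\ge\eta_{p-1}\ge\eta_0-s' .
\end{equation}
The differences of the $\xi_k$ can be chosen in $\binom{p+s}{p}$ ways, and
each choice occurs once in every $p+1$ consecutive values of $\sum\xi_k$.
Likewise there are $\binom{p+s'-1}{p-1}$ choices for the differences of the
$\eta_l$, each occurring once in every $p$ values of $\sum\eta_l$. The number
of representatives with given sums is periodic under (\ref{lat}). Hence
${\cal D}$ is its mean value times the index:
\begin{equation}
{\cal D}=\frac{1}{p+1}\binom{p+s}{p}\cdot\frac1p\binom{p+s'-1}{p-1}\cdot
\frac{p(p+1)}{\nu}.
\end{equation}
This is (\ref{deg}), and the proof of (C) is complete.

The free fermions therefore determine the whole zero-energy space of (\ref{V})
in the plane, and its topological degeneracy on the torus. For electrons with
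$m=3$ in $n=1,2,3,4,5$ levels, the filling factors are
$\nu=\frac13,\frac25,\frac12,\frac23,\frac34$ and the degeneracies are
${\cal D}=3,5,6,6,12$. The fourth of these is the Fibonacci state of
\cite{ahari}. For bosons with a contact interaction in $2p-1$ levels,
${\cal D}=p+1$. This family includes the continuum versions of the
non-Abelian lattice models diagonalized in \cite{cruise}. Symmetric theta
functions are what Chern-Simons theory leads one to expect, since the
permutations form the Weyl group of its gauge group \cite{cs}. Here that
symmetry has been derived from the two-body interaction, at finite $N$.

Our construction uses the parton constraint of \cite{ps}, which treats one
state in one Landau level. The transform (\ref{coh}) is standard \cite{poly},
and twisted partons are a familiar source of trial states on the torus
\cite{zhang}. The analogue of (A) with no bound on the Landau level follows
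from theorems of Haiman \cite{haiman} and Cavey \cite{cavey} on the Hilbert
scheme of points, and Haiman's theorem has been applied to four-dimensional
Hall states in \cite{cp2}. Our two-particle fact and the exponents $K_{ab}$
appear in \cite{cavey} for lowest rather than highest terms. Statements (A)
and (B) are an adaptation of that method, and what is new in them is the
solution of the Landau level problem posed in \cite{ahari,cruise}. For the
edge, Ref.~\cite{hss} proved that conformal field theory bounds the number of
parton trial states from above. For $s=0$ we have obtained equality, and for
all zero modes. The torus lies outside the toric geometry of \cite{cavey}. To
our knowledge, statement (C), with the positivity and symmetry arguments behind
it, is new.

Several questions remain open. On the sphere and the torus we have treated
only the maximal filling, so quasiholes are not covered there. On the torus we
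have also assumed that every $p_c$ divides $N$ and that $u\ge3$. The
unprojected Jain states beyond $\nu=\frac25$ lie in the image of ${\cal C}$,
but they are not the densest zero modes of (\ref{V}), and other Hamiltonians
are needed to single them out \cite{jainham}. Finally, ${\cal C}$ does not
preserve scalar products, and we make no claim about correlation functions or
the energy gap. A natural next problem is the extension of (C) to higher
genus, where one expects the Verlinde numbers.

\end{document}
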